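\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\comp}{\mathbin{;}}
\newcommand{\var}{\mathit{vars}}
\newcommand{\dom}{\mathbf{dom}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket_D}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\no}{{\sim}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\gen}[2]{#1\langle #2\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title[Optimal Io-Disjoint Rewriting]{Optimal Io-Disjoint Rewriting in\\ the Logic of Information Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

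\begin{abstract}
The forward logic of information flows (FLIF) is a navigational language for querying sources with limited access patterns. Aamer et al.\ proved that every FLIF expression can be rewritten so that inputs and outputs are disjoint in all subexpressions. The number of variables in their rewriting grows with the size of the expression. We show that, for an expression with $n$ variables, $5n$ variables and quadratic size always suffice. Both bounds are optimal for every $n$: with $5n-1$ variables a rewriting need not exist, and with fewer than $6n$ variables quadratic size cannot be avoided. We also study what further variables can buy. For fixed $n$ and $K\ge5$, the worst-case size of a rewriting with $Kn$ variables of an expression of size $N$ is $N^{1+\Theta(1/K)}$. In particular, a bounded number of variables never gives linear size.
\end{abstract}

\maketitle

\section*{Introduction}

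Many information sources only answer questions of a prescribed shape. A citation index $\mathrm{Cites}(\mathrm{paper};\mathrm{reference})$, say, may list the references of a given paper while offering no way to list all papers. Such a source has a \emph{limited access pattern}; the attributes before the semicolon are the ones that must be supplied. The forward logic of information flows (FLIF) of Aamer, Bogaerts, Surinx, Ternovska and Van den Bussche \cite{flif} queries such sources by navigating from valuation to valuation. For example, $\mathrm{Cites}(x;x)$ replaces the paper in $x$ by one of its references. FLIF has the same expressive power as the executable first-order logic (FO) of Nash and Lud\"ascher \cite{nl}.

An expression is \emph{io-disjoint} if none of its subexpressions has a variable that is both an input and an output. Such expressions have a static semantics, and they translate into executable FO without additional variables. The main rewriting theorem for FLIF, from \cite{av} and \cite[Theorem~5.1]{flif}, says that every expression can be put into io-disjoint form, up to a renaming of its outputs. Its proof spends fresh variables on intermediate values. Even for expressions with a single variable, it gives no bound on the number of variables in the result. That number matters, because it governs the arity of the intermediate relations that arise in evaluation.

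In this paper we determine the cost of io-disjointness. Our contributions are the following.
\begin{enumerate}
\item Every expression with $n$ variables has an io-disjoint rewriting with at most $5n$ variables and of quadratic size. More precisely, $m+4w$ variables suffice if the expression has $m$ inputs and writes to $w$ variables (Theorem~\ref{main}).
\item The bound $m+4w$ is exact for all $m\ge0$ and $w\ge1$. The quadratic size is optimal as well, even if we allow $m+5w-1$ variables (Theorem~\ref{optimal}). The same argument shows that the $3n$ variables in the known translation from FLIF to FO are necessary (Corollary~\ref{fo}).
\item More variables give shorter rewritings. With $Kn$ variables the worst-case size is $N^{1+\Theta(1/K)}$, and with $\Theta(\log N)$ variables it is $\Theta(N\log N)$. Linear size requires $N^{\Omega(1)}$ variables (Section~\ref{sectrade}). For $K\ge6$ we determine the term $\Theta(1/K)$ only up to a constant factor.
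\end{enumerate}

Section~\ref{secpre} recalls FLIF. Section~\ref{secfew} presents the rewriting with $5n$ variables, and Section~\ref{sectrade} the trade-off between variables and size. The rewritings are proved correct in Section~\ref{secproofs}, and the lower bounds are proved in Section~\ref{seclower}. Sections~\ref{secrel} and~\ref{secconcl} contain related work and the conclusion.

\section{Preliminaries}\label{secpre}

We follow the definitions of \cite{flif}. A schema gives each relation name an input arity and an output arity. An instance $D$ interprets the names by relations over a countably infinite set $\dom$ of values. A valuation maps variables to values. FLIF expressions are given by
\[
\tau ::= R(\bar x;\bar y)\mid (x=e)\mid (x:=e),\qquad
\alpha ::= \tau\mid \alpha\comp\alpha\mid\alpha\cup\alpha\mid\alpha-\alpha,
\]
where $e$ is a variable or a constant from $\dom$. An expression denotes a binary relation $\sem\alpha$ on valuations. The \emph{access} $R(\bar x;\bar y)$ relates $\nu_1$ to $\nu_2$ if they agree outside $\bar y$ and $\nu_1(\bar x)\cdot\nu_2(\bar y)\in D(R)$. The equality $(x=e)$ relates $\nu$ to itself if $\nu(x)=\nu(e)$. The assignment $(x:=e)$ relates $\nu$ to $\nu[x:=\nu(e)]$. The operators are composition, union and difference of binary relations. Composition binds most strongly and associates to the left. We write $\alpha_1\cap\alpha_2$ for $\alpha_1-(\alpha_1-\alpha_2)$. The \emph{size} $|\alpha|$ is the number of leaves of the syntax tree, that is, of occurrences of atomic expressions.

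Table~\ref{tabio} defines the inputs $I(\alpha)$ and outputs $O(\alpha)$. Their union is the set $\var(\alpha)$ of variables of $\alpha$. An expression is \emph{io-disjoint} if $I(\gamma)\cap O(\gamma)=\emptyset$ for each of its subexpressions $\gamma$, itself included.

\begin{table}[ht]
\caption{Inputs and outputs, with $I_i=I(\alpha_i)$ and $O_i=O(\alpha_i)$.}\label{tabio}
\begin{tabular}{lll}
\toprule
$\alpha$ & $I(\alpha)$ & $O(\alpha)$\\
\midrule
$R(\bar x;\bar y)$ & $\var(\bar x)$ & $\var(\bar y)$\\
$(x=e)$ & $\{x\}\cup\var(e)$ & $\emptyset$\\
$(x:=e)$ & $\var(e)$ & $\{x\}$\\
$\alpha_1\comp\alpha_2$ & $I_1\cup(I_2-O_1)$ & $O_1\cup O_2$\\
$\alpha_1\cup\alpha_2$ & $I_1\cup I_2\cup(O_1\symdif O_2)$ & $O_1\cup O_2$\\
$\alpha_1-\alpha_2$ & $I_1\cup I_2\cup(O_1\symdif O_2)$ & $O_1$\\
\bottomrule
\end{tabular}
\end{table}

We write $D,\nu\models\gamma$, or just $\nu\models\gamma$, for $(\nu,\nu)\in\sem\gamma$. We use three known facts.

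\begin{lem}[{\cite[Propositions 4.3, 4.5, 4.11 and Lemma 4.6]{flif}}]\label{facts}\
\begin{enumerate}
\item \emph{Inertia.} If $(\nu_1,\nu_2)\in\sem\gamma$, then $\nu_1$ and $\nu_2$ agree outside $O(\gamma)$.
\item \emph{Determinacy.} The set $\{\nu_2|_{O(\gamma)}\mid(\nu_1,\nu_2)\in\sem\gamma\}$ depends only on $D$ and $\nu_1|_{I(\gamma)}$.
\item \emph{Static semantics.} If $\gamma$ is io-disjoint, then $(\nu_1,\nu_2)\in\sem\gamma$ if and only if $\nu_2\models\gamma$ and $\nu_1,\nu_2$ agree outside $O(\gamma)$.
\end{enumerate}
\end{lem}

Our notion of rewriting is exactly that of \cite[Theorem~5.1]{flif}.

\begin{defi}\label{defrew}
Let $\rho$ map $O(\alpha)$ injectively to variables outside $\var(\alpha)$. A \emph{rewriting} of $\alpha$ for $\rho$ is an io-disjoint expression $\beta$ with $I(\beta)=I(\alpha)$ and $O(\beta)\supseteq\rho(O(\alpha))$ such that, for all $D$ and $\nu_1$,
\[
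\{\nu_2|_{O(\alpha)}\mid(\nu_1,\nu_2)\in\sem\alpha\}=\{\nu_2\circ\rho\mid(\nu_1,\nu_2)\in\sem\beta\}.
\]
\end{defi}

A variable is \emph{written} in $\alpha$ if it is an output of some atomic subexpression. Throughout, $\alpha$ has size $N$ and $n$ variables, of which $m$ are inputs and $w$ are written. A variable can be both. If $w=0$, then $\alpha$ is already io-disjoint, so we assume $w\ge1$.

\section{Io-disjoint FLIF with few variables}\label{secfew}

\subsection{Reusing variables}

An io-disjoint expression cannot overwrite one of its inputs, and this seems to make fresh variables inevitable.

\begin{exa}\label{exnest}
Let $\alpha_0=R(x;x)$ and $\alpha_{i+1}=R(x;x)-S(x;x)\comp\alpha_i$. If we name the result of $S$ by a variable $y$, then $y$ is the input of the rewritten $\alpha_i$, which therefore needs another name for its own intermediate result. The procedure of \cite{flif} accordingly uses more than $i$ variables on $\alpha_i$.
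\end{exa}

There is a way around this. Call an io-disjoint expression without outputs a \emph{test}. Let $\top$ be a trivial equality $(x=x)$, and put $\no\delta=\top-\delta$. If $\delta$ is io-disjoint, then $\no\delta$ is a test, and $\nu\models\no\delta$ exactly when $\nu\not\models\delta$. So $\no\no\delta$ is a test that may overwrite any variable, provided it can find the old value again.

\begin{exa}
After $R(x;y)\comp S(y;z)$ we want to check that $z$ has a $T$-successor, keeping all three values and using no fourth variable. The test $\no\no(T(z;y)\comp R(x;y))$ does this. It borrows $y$ for the access to $T$ and then repeats the access that produced $y$. The second access may return many values, but the old one is among them, and the test discards the others.
\end{exa}

So we never need to recompute a value exactly. It is enough to generate a set that contains it.

\subsection{Statement of the theorems}

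\begin{thm}\label{main}
Every FLIF expression has, for every $\rho$, a rewriting with at most $m+4w\le5n$ variables and of size $O(nN^2)$. It can be computed in polynomial time.
\end{thm}

\begin{thm}\label{optimal}
Let $m\ge0$ and $w\ge1$. Over a schema that depends only on $m$ and $w$, there are expressions $\alpha_d$ of size $O(d)$, for $d\ge1$, with $m$ inputs, $w$ written variables and $\max(m,w)$ variables in all, such that every rewriting $\beta$ of $\alpha_d$ satisfies the following.
\begin{enumerate}
\item It has at least $m+4w$ variables.
\item If it has fewer than $m+5w$ variables, then $|\beta|\ge(d-1)^2$.
\end{enumerate}
This holds even if $\beta$ need only be correct on finite instances.
\end{thm}

Taking $m=w=n$ shows that both the $5n$ and the exponent $2$ in Theorem~\ref{main} are optimal.

\subsection{Rewriting procedure}\label{method}

Let $x_1,\dots,x_w$ be the written variables of $\alpha$. Its other variables are inputs that never change. A \emph{state} is a $w$-tuple of values for $x_1,\dots,x_w$. Once the instance and the inputs are fixed, each subexpression $\delta$ defines a relation $s\step\delta s'$ on states. Fix a constant $c$ and let $\bar c=(c,\dots,c)$.

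\para{Blocks} A \emph{block} is a $w$-tuple of fresh variables, meant to hold a state. Different blocks are disjoint. We reserve one more such tuple $t$ as scratch space, and we take $\top$ to be $(t_1=t_1)$. An assignment of tuples, such as $(v:=u)$, stands for the composition of its $w$ components.

Let $\tau$ be an atomic subexpression of $\alpha$, and let $u\ne v$ be blocks or $t$. To form $\tau[u\to v]$, replace each $x_i$ by $v_i$ where $\tau$ writes it and by $u_i$ elsewhere, and append $(v_i:=u_i)$ for each $x_i\notin O(\tau)$. This expression has outputs $v$, and it sets $v$ to any $\tau$-successor of the state in $u$.

\para{Generators} A \emph{generator} $G$ consists of a \emph{source} $a$ and a list $\lambda_1,\dots,\lambda_r$. The source is a block, or a $w$-tuple of constants and inputs of $\alpha$. Each $\lambda_i$ is an atomic subexpression of $\alpha$ or a \emph{jump} to a block $z$. A jump leads from every state to the state in $z$; jumps are needed only in Section~\ref{sectrade}. We say that $G$ \emph{reads} the blocks that occur as its source or in its jumps.

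Given a valuation $\nu$, let $X_p$ be the set of states reachable from $\nu(a)$ by applying a subsequence of $\lambda_1,\dots,\lambda_p$. Thus $\{\nu(a)\}=X_0\subseteq\dots\subseteq X_r$. We call $X_r$ the \emph{range} of $G$ at $\nu$. The \emph{trivial} generator has source $\bar c$ and an empty list. For a block $v$ that $G$ does not read, put
\[
\gen Gv=(v:=a)\comp\sigma_1\comp(v:=t)\comp\cdots\comp\sigma_r\comp(v:=t)\comp(t:=\bar c),
\qquad \sigma_i=\lambda_i[v\to t]\cup(t:=v).
\]
If $\lambda_i$ is a jump to $z$, then $\lambda_i[v\to t]$ means $(t:=z)$. The expression $\gen Gv$ has size $O(w(r+1))$. It sets $v$ to any state in the range, sets $t$ to $\bar c$, and changes nothing else.

\para{Block formulas} These are built with $\land$, $\lor$, $\neg$ and bounded quantifiers $\exists v{\in}G$ from atoms $u=v$ and $\tau(u,v)$, for distinct blocks $u,v$. The atom $\tau(u,v)$ holds at $\nu$ if $\nu(u)\step\tau\nu(v)$. The quantifier lets $v$ vary over the range of $G$.

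We compile a block formula into a test relative to a map $\Gamma$ that assigns to each block $v$ a generator $\Gamma(v)$, its \emph{certificate}. The certificate tells us how to find the current value of $v$ again. Table~\ref{tabcomp} gives the compilation. A formula is \emph{legal} under $\Gamma$ if, whenever the compilation reaches a quantifier $\exists v{\in}G$, neither $G$ nor any current certificate reads $v$.

\begin{table}[ht]
\caption{Left: from block formulas to tests. Right: from subexpressions to block formulas, where $z$ is a block other than $u$ and $v$.}\label{tabcomp}
\small
\begin{tabular}{ll}
\toprule
$\psi$ & $\psi^\Gamma$\\
\midrule
$\tau(u,v)$ & $\no\no\,\tau[u\to v]$\\
$u=v$ & $(u_1=v_1)\comp\cdots\comp(u_w=v_w)$\\
$\psi_1\land\psi_2$ & $\psi_1^\Gamma\comp\psi_2^\Gamma$\\
$\psi_1\lor\psi_2$ & $\psi_1^\Gamma\cup\psi_2^\Gamma$\\
$\neg\psi_1$ & $\no\psi_1^\Gamma$\\
$\exists v{\in}G\,\psi_1$ & $\no\no\bigl(\gen Gv\comp\psi_1^{\Gamma[v\mapsto G]}\comp\gen{\Gamma(v)}v\bigr)$\\
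\bottomrule
\end{tabular}\quad
\begin{tabular}{ll}
\toprule
$\delta$ & $\Phi(\delta;u,v)$\\
\midrule
$\tau$ & $\tau(u,v)$\\
$\delta_1\cup\delta_2$ & $\Phi(\delta_1;u,v)\lor\Phi(\delta_2;u,v)$\\
$\delta_1-\delta_2$ & $\Phi(\delta_1;u,v)\land\neg\Phi(\delta_2;u,v)$\\
$\delta_1\comp\delta_2$ & $\exists z{\in}G\,(\Phi(\delta_1;u,z)\land\Phi(\delta_2;z,v))$\\
\bottomrule
\end{tabular}
\end{table}

\para{The rewriting} Let $a_i$ be $x_i$ if $x_i\in I(\alpha)$, and $c$ otherwise. Let $G$ be the generator with source $a$ that lists the leaves of $\alpha$ from left to right. We use three blocks. Two of them are called $u^\circ$ and $v^\circ$, where $v^\circ_i=\rho(x_i)$ for $x_i\in O(\alpha)$. Let $\Gamma$ assign $G$ to these two and the trivial generator to any other block. With $\Phi$ as in Table~\ref{tabcomp}, the rewriting is
\begin{equation}\label{beta}
\beta=\mathit{init}\comp\gen G{v^\circ}\comp(u^\circ:=a)\comp\Phi(\alpha;u^\circ,v^\circ)^\Gamma .
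\end{equation}
Here $\mathit{init}$ is the composition of the equalities $(x=x)$ for $x\in I(\alpha)$ and of assignments of $\bar c$ to $t$ and to all blocks. In words, $\beta$ guesses a result and then tests it.

\subsection{Comparison with executable FO}

An FLIF expression with $n$ variables can be translated into an executable FO formula with $3n$ variables that defines the same pairs of valuations \cite[Proposition~3.7]{flif}. The proof of Theorem~\ref{optimal} also shows that this is optimal.

\begin{cor}\label{fo}
For every $n\ge1$ there is an FLIF expression with $n$ variables whose semantics is not defined by any FO formula, executable or not, with fewer than $3n$ variables.
\end{cor}

\begin{rem}
Theorem~\ref{main} cannot be obtained by a general translation back from executable FO, because no such translation keeps the number of variables bounded. Let $\psi_0(z)=U(;z)$ and $\psi_{i+1}(z)=\exists x\exists y\,(\psi_i(x)\land\psi_i(y)\land R(x,y;z))$, permuting the three variable names as needed. These formulas are executable. Take a complete binary tree of height $i$, where $U$ holds the leaves and $R$ maps two siblings to their parent. Then $\psi_i$ returns the root. An FLIF evaluation that produces the root pebbles the tree, and so needs more than $i$ variables \cite{ph}.
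\end{rem}

\section{Trading variables for size}\label{sectrade}

The rewriting \eqref{beta} is quadratic because every value is regenerated from the inputs. With more variables we can keep some intermediate states as checkpoints and regenerate from those.

\subsection{Statement of the theorems}

\begin{thm}\label{upper}
For every $h\ge1$, every FLIF expression has, for every $\rho$, a rewriting with at most $m+(3h+1)w$ variables and of size $O(hnN^{1+1/h})$. The hidden constant is absolute.
\end{thm}

\begin{thm}\label{lower}
For all $n,d\ge1$ there is an expression with $n$ variables and of size $2d+1$, over a schema that depends only on $n$, with the following property. If $K\ge1$ and $\beta$ is a rewriting with fewer than $(K+1)n$ variables, then
\[
\binom{K+r}{K}>\frac d2,\qquad\text{where } r=\lceil 2|\beta|/d\rceil .
\]
This holds even if $\beta$ need only be correct on finite instances.
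\end{thm}

\begin{cor}\label{tradeoff}
Fix $n\ge1$, and consider expressions with $n$ variables and size at most $N$.
\begin{enumerate}
\item For fixed $K\ge5$, the worst-case size of a smallest rewriting with $Kn$ variables is $\Omega(N^{1+1/K})$ and $O(N^{1+1/\lfloor(K-2)/3\rfloor})$. For $K=5$ it is $\Theta(N^2)$.
\item With $\Theta(\log N)$ variables, and a large enough constant, it is $\Theta(N\log N)$.
\item Rewritings of size $O(N)$ require $N^{\Omega(1)}$ variables in the worst case.
\end{enumerate}
\end{cor}

\begin{proof}
For the upper bounds, take $h=\lfloor(K-2)/3\rfloor$ and $h=\lceil\log_2N\rceil$ in Theorem~\ref{upper}. For the three lower bounds, bound the binomial coefficient in Theorem~\ref{lower} by $(r+1)^K$, by $(e(K+r)/r)^r$ and by $(K+1)^r$, respectively. The case $K=5$ is Theorem~\ref{optimal}.
\end{proof}

\subsection{Rewriting procedure}\label{method2}

Assume $N\ge2$ and let $b=\lceil N^{1/h}\rceil\ge2$. We use three blocks for each \emph{level} $1,\dots,h$. We cut $\alpha$ into pieces, cut these into smaller pieces, and so on. A quantifier inside a piece uses a generator that is only as long as that piece.

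\para{Frames} A \emph{frame} of level $j$, for $0\le j\le h$, is a pair $(\gamma,a)$ of an expression $\gamma$ with at most $b^j$ leaves and a source $a$. Each leaf is an atomic subexpression of $\alpha$ or a \emph{call}. A call $\kappa$ replaces a subexpression that was cut out. It denotes a relation on states, and it comes with a block formula $\kappa(u',v')$ saying that the states in $u'$ and $v'$ are so related. The source, and the relations denoted by the calls, depend on no block of level $j$ or below. There are two kinds of call.
\begin{itemize}
\item A \emph{positive} call has a target block $z$ and leads only to the state in $z$.
\item A \emph{negative} call occurs only as the right operand of a difference, or as all of $\gamma$.
\end{itemize}
The generator $G$ of the frame has source $a$ and lists the leaves from left to right. In this list, a positive call is replaced by a jump to its target, and a negative call by the equality $(x_1=x_1)$.

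\para{Formulas} Within a frame of level $j$ we define $\Phi_j(\delta;u,v)$, for subexpressions $\delta$ and distinct blocks $u,v$ of level at least $j$. At level $0$ the frame is one leaf, and $\Phi_0$ is the formula of that leaf.

Let $j\ge1$ and $\theta=b^{j-1}$. The \emph{rank} of $\delta$ is $\lfloor(|\delta|-1)/\theta\rfloor$. The rank of a compound expression is at least the sum of the ranks of its operands. So if $\delta$ has positive rank, its subexpressions of the same rank form a path in the syntax tree. Let $\delta^*$ be the lowest of them. There are three rules.
\begin{enumerate}
\item[(a)] If $\delta$ has rank $0$, use $\Phi_{j-1}(\delta;u,v)$ in the frame $(\delta,u)$.
\item[(b)] If $\delta$ has positive rank and $\delta=\delta^*$, apply Table~\ref{tabcomp}, with $\Phi_j$ for the operands and with $z$ of level $j$.
\item[(c)] Otherwise we cut out a proper subexpression $\eta$. If the path from $\delta$ to $\delta^*$ enters the right operand of a difference, let $\eta$ be the last operand so entered; this is the \emph{negative case}. If not, let $\eta=\delta^*$; this is the \emph{positive case}. Write $\delta=C[\eta]$. Choose blocks $z\notin\{u,v\}$ and $y\notin\{u,z\}$ of level $j$, and put
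\[
\chi(u',v')\;=\;v'=z\ \land\ \exists y{\in}G\,\bigl(y=u'\land\mathit{Clear}_j\ \Phi_j(\eta;y,z)\bigr).
\]
The prefix $\mathit{Clear}_j$ quantifies all blocks of level below $j$ over the trivial generator, in order of increasing level. We introduce a call $\kappa$ and define
\[
\begin{array}{lll}
\text{positive case:} & \kappa=\chi\text{, with target $z$,} & \Phi_j(\delta;u,v)=\exists z{\in}G\ \Phi_{j-1}(C[\kappa];u,v);\\[2pt]
\text{negative case:} & \kappa=\exists z{\in}G\,\chi, & \Phi_j(\delta;u,v)=\Phi_{j-1}(C[\kappa];u,v).
\end{array}
\]
In both cases $\Phi_{j-1}$ is taken in the frame $(C[\kappa],u)$. Since $\delta$ and $\eta$ have equal rank, this frame has $|\delta|-|\eta|+1\le\theta$ leaves.
\end{enumerate}
The rewriting is again \eqref{beta}, now with $u^\circ,v^\circ$ of level $h$ and with the formula $\Phi_h(\alpha;u^\circ,v^\circ)$ of the frame $(\alpha,a)$.

\section{Correctness Proofs of the Rewriting Theorems}\label{secproofs}

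\subsection{Generators and tests}

\begin{lem}\label{chain}
Let $\delta_1,\dots,\delta_r$ be io-disjoint. Suppose that every variable that is an output of some $\delta_i$ is an output of the first $\delta_i$ in which it occurs. Then $\delta_1\comp\cdots\comp\delta_r$ is io-disjoint.
\end{lem}

\begin{proof}
Let $x$ be an output of some member, and let $\delta_i$ be the first member in which $x$ occurs. Then $x\in O(\delta_i)$, so $x\notin I(\delta_i)$. Every member that has $x$ as an input thus comes after $\delta_i$. Hence $x$ is not an input of any prefix of the composition. These prefixes are the only new subexpressions.
\end{proof}

By Lemma~\ref{chain}, $\tau[u\to v]$ is io-disjoint. So is each $\sigma_i$ in $\gen Gv$, because both of its operands have exactly the outputs $t$. Applying Lemma~\ref{chain} again, $\gen Gv$ is io-disjoint, with outputs $v$ and $t$.

A valuation $\nu$ is \emph{consistent} with $\Gamma$ if $\nu(t)=\bar c$ and, for every block $v$, the state $\nu(v)$ is in the range of $\Gamma(v)$ at $\nu$.

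\begin{lem}\label{compile}
Let $\psi$ be legal under $\Gamma$. Then $\psi^\Gamma$ is a test. If $\nu$ is consistent with $\Gamma$, then $\nu\models\psi^\Gamma$ if and only if $\psi$ holds at $\nu$.
\end{lem}

\begin{proof}
We use structural induction. Atoms and connectives are immediate, so let $\psi$ be $\exists v{\in}G\,\psi_1$. In the composition $\gen Gv\comp\psi_1^{\Gamma[v\mapsto G]}\comp\gen{\Gamma(v)}v$, the only outputs are $v$ and $t$, and these are outputs of the first member. So the composition is io-disjoint, and $\psi^\Gamma$ is a test.

The first member leads from $\nu$ exactly to the valuations $\nu[v:=s]$ with $s$ in the range of $G$. Neither $G$ nor any certificate reads $v$, so their ranges are the same at $\nu[v:=s]$ as at $\nu$. It follows that $\nu[v:=s]$ is consistent with $\Gamma[v\mapsto G]$. By induction, it passes the second member exactly when it satisfies $\psi_1$. It also follows that the third member can lead from $\nu[v:=s]$ back to $\nu$. Hence the composition relates $\nu$ to itself exactly when $\psi$ holds at $\nu$.
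\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix $D$ and the values of the inputs. Let $X_0\subseteq\dots\subseteq X_N$ be the sets associated with $G$. For an occurrence of a subexpression $\delta$, let $p(\delta)$ be the number of leaves to its left.

\para{Correctness of the formula} We first claim that
\begin{equation}\label{reach}
s\in X_{p(\delta)}\ \text{ and }\ s\step\delta s'\quad\Longrightarrow\quad s'\in X_{p(\delta)+|\delta|}.
\end{equation}
For a leaf this is the definition of the sets $X_p$. For a composition, apply the induction hypothesis twice. For a union, apply it to the operand that relates $s$ to $s'$, and for a difference, to the left operand; in both cases use that the $X_p$ increase.

We next claim that
\begin{equation}\label{correct}
\text{if $\nu(u)\in X_{p(\delta)}$, then $\Phi(\delta;u,v)$ holds at $\nu$ if and only if $\nu(u)\step\delta\nu(v)$.}
\end{equation}
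Only $\delta=\delta_1\comp\delta_2$ needs an argument. By induction, the states $z$ in the range with $\Phi(\delta_1;u,z)$ are the $\delta_1$-successors of $\nu(u)$ that lie in the range. By \eqref{reach}, all such successors lie in $X_{p(\delta_2)}$. So none is missed, and the induction hypothesis applies to $\Phi(\delta_2;z,v)$ for each of them.

\para{Inputs, outputs and io-disjointness} No generator reads a block, so the formula is legal. By Lemmas~\ref{chain} and~\ref{compile}, $\beta$ is io-disjoint. Its outputs are the $4w$ variables of $t$ and the three blocks, and these include $\rho(O(\alpha))$. Its other variables are exactly those of $I(\alpha)$, so $I(\beta)=I(\alpha)$.

\para{Soundness and completeness} Start $\beta$ in $\nu_1$. When the final test is reached, $u^\circ$ holds $\nu_1(a)$, the block $v^\circ$ holds an arbitrary state of $X_N$, and the valuation is consistent with $\Gamma$. By Lemma~\ref{compile}, \eqref{reach} and \eqref{correct}, the final values of $v^\circ$ are exactly the states $s$ with $\nu_1(a)\step\alpha s$. The state $\nu_1(a)$ agrees with $\nu_1$ on all written inputs. Determinacy now gives the equation in Definition~\ref{defrew}.

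\para{Size} There are $N$ atoms, each compiled into size $O(w)$, and fewer than $N$ quantifiers, each adding size $O(wN)$. So $|\beta|=O(m+wN^2)$, and the construction clearly takes polynomial time. \qed

\subsection{Proof of Theorem~\ref{upper}}

It suffices to check that the new formula is correct and legal, and to bound its compiled size. The rest of the previous proof is unchanged.

We start with an observation on rule (c). In the formulas of lower level, the first argument is always inherited or of lower level, and the same holds for the second argument. So when $\kappa(u',v')$ is reached, $u'$ is $u$ or has level below $j$, and $v'$ is $v$ or has level below $j$. In particular $y\ne u'$ and $z\notin\{u',v'\}$, so no argument is captured by a quantifier before it has been compared.

\para{Correctness of the formula} Consider a frame of level $j$, and fix the inputs and the blocks of level above $j$. Then all leaves of the frame denote fixed relations. Define $X_p$ and $p(\delta)$ with respect to this frame, and let $X$ be the range of its generator.

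Property \eqref{reach} holds for every $\delta$ other than a negative call. Indeed, a positive call is covered by its jump, and the induction never looks at the right operand of a difference.

We prove \eqref{correct} for $\Phi_j$ by induction on $j$, and then on $|\delta|$. Level $0$ is immediate. A frame of level $j-1$ is always entered with its source as first argument, so the hypothesis of \eqref{correct} holds there automatically. This settles rule (a). Rule (b) is handled as before.

For rule (c), let $Q$ be the set of pairs $(s,s')\in X\times X$ such that $\Phi_j(\eta;y,z)$ holds with $s$ in $y$ and $s'$ in $z$. It depends on no block of level $j$ or below. The formula $\exists z{\in}G\,\chi$ defines $Q$, and $\chi$ defines the part $Q_z$ of $Q$ that ends in the state held by $z$. In particular, $(C[\kappa],u)$ is a frame.

Since $\eta$ has positive rank, it is not a call. By induction and \eqref{reach}, every state of $X_{p(\eta)}$ has the same successors under $Q$ as under $\eta$. It follows that every state of $X_{p(\delta)}$ has the same successors under $C[Q]$ as under $C[\eta]=\delta$. To see this, use induction on $C$: on entering the right operand of a composition, apply \eqref{reach} to the left operand, and in all other cases use that the $X_p$ increase. This settles the negative case.

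In the positive case, the hole of $C$ is not inside the right operand of a difference. Hence $C[\cdot]$ distributes over nonempty unions. As $z$ varies over the nonempty set $X$, the union of the relations $C[Q_z]$ is therefore $C[Q]$. This settles the positive case.

\para{Legality} The certificate of a block of level $i$ is trivial or is the generator of a frame of level $i$, so it reads only blocks of higher level. Whenever a formula $\Phi_j$ is entered, all blocks of level below $j$ have trivial certificates: this holds initially, and $\mathit{Clear}_j$ restores it after a call. So the quantifier in rule (b) and the outer quantifier in the positive case are legal.

The quantifiers in $\mathit{Clear}_j$ are legal because the levels are cleared in increasing order. It remains to consider the quantifiers on $y$ and, in the negative case, on $z$ inside $\kappa$. At that point, the nontrivial certificates of level below $j$ come from the frame $(C[\kappa],u)$ and the frames nested in it. Among the blocks of level $j$, they read only $u$ and, in the positive case, $z$. So these quantifiers are legal too.

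\para{Size} Consider a frame of level $j\ge1$ with $r$ leaves. Call a subexpression \emph{critical} if it has positive rank and both its operands have smaller rank. An expression of rank $i\ge1$ has at most $2i-1$ critical subexpressions, by induction, using that the ranks of the operands sum to at most $i$. So the frame has at most $2r/\theta\le2b$ of them.

A critical subexpression $\delta^*$ accounts for one use of rule (b) and at most two uses of rule (c), one negative and one positive. Each use introduces at most two quantifiers of level $j$. The old certificate of such a block is trivial or is $G$, so each of these quantifiers adds size $O(wr)$. A use of rule (c) also introduces one prefix $\mathit{Clear}_j$, which adds size $\sum_{i<j}O(wb^i)=O(w\theta)=O(wr)$. In total, the frame contributes $O(wbr)$, not counting frames of lower level.

Let $N_j$ be the total number of leaves in the frames of level $j$. Each leaf is passed to exactly one frame of the next lower level, and a frame with $r$ leaves creates at most $4r/\theta$ calls. So $N_h=N$ and $N_{j-1}\le(1+4/b^{j-1})N_j$. Since $b\ge2$, all $N_j$ are $O(N)$. Each leaf at level $0$ adds a further $O(w)$. Hence $|\beta|=O(m+hwbN)$, and $b\le2N^{1/h}$. \qed

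\section{Proofs of the Lower Bounds}\label{seclower}

\subsection{A game for io-disjoint FLIF}

Fix an io-disjoint expression $\beta$ with $k$ variables; all valuations are now on $\var(\beta)$. A valuation \emph{holds} the values in its image. A \emph{run} in $D$ is a sequence of valuations in which each consecutive pair is in $\sem\tau$ for some atomic subexpression $\tau$ of $\beta$. Its length is its number of steps. By induction, every pair in $\sem\gamma$, for a subexpression $\gamma$, is connected by a run of length at most $|\gamma|$. We note two properties of steps.
\begin{itemize}
\item A step can introduce a value only if it is a constant of $\beta$ or an output of an access.
\item Right after an access, the valuation holds the entire tuple that was accessed, its inputs included. This is because the access is io-disjoint.
\end{itemize}

Spoiler and Duplicator play on two instances $D_0$ and $D_1$. A \emph{position} is a pair $(\nu_0,\nu_1)$ of valuations. An expression $\gamma$ \emph{separates} it if exactly one of $D_0,\nu_0\models\gamma$ and $D_1,\nu_1\models\gamma$ is true.

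In a move, Spoiler chooses a side $\varepsilon\in\{0,1\}$, a set $Y$ of variables, and a valuation $\mu_\varepsilon$ that agrees with $\nu_\varepsilon$ outside $Y$. He must exhibit a run in $D_\varepsilon$ from $\nu_\varepsilon$ to $\mu_\varepsilon$. Duplicator answers with a valuation $\mu_{1-\varepsilon}$ that agrees with $\nu_{1-\varepsilon}$ outside $Y$, and $(\mu_0,\mu_1)$ is the new position.

In the first move, $Y$ must be $O(\beta)$. In every later move, Spoiler must also exhibit a \emph{return run} in $D_\varepsilon$ from $\mu_\varepsilon$ back to $\nu_\varepsilon$. Its length is the \emph{cost} of the move. Spoiler wins when some atomic subexpression of $\beta$ separates the position.

\begin{lem}\label{game}
Suppose that $\beta$ has a result from $\iota_0$ in $D_0$ but none from $\iota_1$ in $D_1$. Then Spoiler can win from $(\iota_0,\iota_1)$ at total cost at most $|\beta|$.
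\end{lem}

\begin{proof}
Spoiler first plays a result $\nu_0$ of $\beta$ from $\iota_0$. By the static semantics, $\nu_0$ satisfies $\beta$ and Duplicator's answer does not. We show by induction that if a subexpression $\gamma$ separates the position, then Spoiler can win at cost at most $|\gamma|$.

If $\gamma$ is atomic, he has won. If $\gamma$ is a union or a difference, then one of its operands separates the position. So let $\gamma=\gamma_1\comp\gamma_2$, and say that $\nu_0$ satisfies it and $\nu_1$ does not. In $D_0$ there is a valuation $\mu_0$ such that $\gamma_1$ leads from $\nu_0$ to $\mu_0$ and $\gamma_2$ leads from $\mu_0$ to $\nu_0$. Then $\mu_0\models\gamma_1$ and $\nu_0\models\gamma_2$. If $\nu_1\not\models\gamma_2$, we are done by induction.

Otherwise Spoiler plays $\mu_0$ with $Y=O(\gamma_1)\cap O(\gamma_2)$. This is allowed by inertia, and it costs at most $|\gamma_2|$. Suppose Duplicator's answer $\mu_1$ satisfied $\gamma_1$. By the static semantics, $\gamma_1$ would lead from $\nu_1$ to $\mu_1$ and $\gamma_2$ from $\mu_1$ to $\nu_1$, contradicting $\nu_1\not\models\gamma$. So $\gamma_1$ separates the new position, and induction gives a total cost of at most $|\gamma_2|+|\gamma_1|$.
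\end{proof}

\subsection{Proof of Theorem~\ref{optimal}}

We use a parity construction in the style of Cai, F\"urer and Immerman \cite{cfi}.

\para{The graph} There are \emph{corners} $p_{-d},\dots,p_d$ and one more corner, the \emph{apex}. They are joined by directed \emph{connections} of three types:
\[
\text{type $+$: } p_i\to p_{i+1}\ (0\le i<d),\qquad
\text{type $-$: } p_{-i}\to p_{-i-1}\ (0\le i<d),\qquad
\text{type $\uparrow$: } p_i\to\text{apex}\ (\text{all } i).
\]
Each connection consists of five parallel directed paths of length two. Their middle nodes are called \emph{links} and are numbered $1$ to $5$. Finally, an \emph{entry} node has a single arc, to $p_0$. For a corner $q$, let $L(q)$ be the set of adjacent links. For a link $\ell$, let $L(\ell)=\{\ell\}$, and let $L(\text{entry})=\emptyset$.

\para{The instances} For each node $q$ and $1\le j\le w$ there is a \emph{cell} of values $(q,j,g)$, one for each $g\in\mathbb F_2^{L(q)}$. A \emph{$q$-tuple} has the form $((q,1,g_1),\dots,(q,w,g_w))$, and its \emph{label} is $g_1+\dots+g_w$. There are also $m$ distinct values called \emph{roots}.

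In $D_0$, a tuple of a corner is \emph{valid} if its label has an even number of ones. In $D_1$ the same holds, except that for the apex the number must be odd. Tuples of other nodes are always valid. The \emph{facts} of an arc $q\to q'$ are the pairs of a valid $q$-tuple and a valid $q'$-tuple whose labels agree on $L(q)\cap L(q')$.

The relation $R_{\sigma,l}$ consists of the facts of both arcs at link $l$ of each connection of type $\sigma$. The relation $R_0$ consists of the facts of the arc from the entry. These relations have input arity $w$. The relation $S$, of input arity $m$, pairs the tuple of roots with the unique entry tuple.

\para{The expression} With $\bar x=(x_1,\dots,x_w)$ and $\sigma\in\{+,-,\uparrow\}$, put
\begin{gather*}
A_\sigma=\bigcap_{l=1}^5\bigl(R_{\sigma,l}(\bar x;\bar x)\comp R_{\sigma,l}(\bar x;\bar x)\bigr),\qquad
F_0^\pm=A_\uparrow,\qquad F^\pm_{i+1}=A_\uparrow\cap(A_\pm\comp F_i^\pm),\\
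\alpha_d=S(x_1,\dots,x_m;\bar x)\comp R_0(\bar x;\bar x)\comp(F_d^+\cap F_d^-).
\end{gather*}
An intersection duplicates only its left operand, so $|\alpha_d|=O(d)$. The numbers of variables are as claimed.

Let $\iota$ map the inputs to the roots and all other variables to a value outside the instances. A result of $\alpha_d$ from $\iota$ exists exactly when one can choose a valid tuple for each corner so that the labels agree on every link. In $D_0$ we can take all labels zero. In $D_1$ this is impossible: summing over the corners counts each link twice, whereas the parities sum to one.

Let $\beta$ be a rewriting of $\alpha_d$ with $k<m+(K+1)w$ variables, where $K\in\{3,4\}$. We choose the values of the instances to differ from the constants of $\beta$. Lemma~\ref{game} applies to the position $(\iota,\iota)$.

\para{What Spoiler can hold} A node is \emph{full} in a valuation if the valuation holds a value from each of its $w$ cells. Duplicator will always answer with values from the same cells and will copy all other values. So the full nodes of a position do not depend on the side.

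Every valuation on Spoiler's runs holds all the roots. Indeed, no step can introduce a root, so it suffices that the last valuation of a run holds them. For the first move this is so because $Y=O(\beta)$. For a later move it follows by induction, first for the return run and then for the forward run. Consequently at most $K$ nodes are ever full. Moreover:
\begin{itemize}
\item[$(*)$] \emph{In every position, the full nodes are contained in a set of at most $K$ nodes that includes the entry or both ends of an arc.}
\end{itemize}
This holds initially. It holds after an access, since the accessed tuple is held. Any other step makes no new node full. As no arc joins two corners, $(*)$ implies that at most $K-1$ corners are full.

\para{Duplicator's invariant} She maintains a vector $g_{q,j}\in\mathbb F_2^{L(q)}$ for every cell. These define the involution $\pi$ of $\dom$ that maps $(q,j,g)$ to $(q,j,g+g_{q,j})$ and fixes all other values. She also maintains a function $f$ from links to $\mathbb F_2$ and a corner $r$, her \emph{hideout}, such that:
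\begin{enumerate}
\item $\nu_1=\pi\circ\nu_0$, and $r$ is not full;
\item $\sum_jg_{q,j}=f|_{L(q)}$ for every node $q$;
\item for every corner $q$, the parity of $f|_{L(q)}$ is $[q=\text{apex}]+[q=r]$ modulo $2$.
\end{enumerate}
Initially all vectors and $f$ are zero, and $r$ is the apex.

By (2), $\pi$ preserves agreement and disagreement of labels. By (3), for each $q\ne r$ it maps the valid $q$-tuples of $D_0$ onto those of $D_1$. By (1), no $r$-tuple is held. So no atomic expression of $\beta$ separates the position.

Now let Spoiler play $\mu_\varepsilon$, with set $B$ of full nodes. If $r\notin B$, Duplicator can answer $\pi\circ\mu_\varepsilon$. In any case she can move her hideout along a connection, in either direction, to any corner $r'\notin B$, as follows. Since $|B|\le4$, the connection has a link $\ell\notin B$. She flips $f(\ell)$, and she flips coordinate $\ell$ of one vector at each of $r$, $\ell$ and $r'$. At $r$ she uses a cell not met by $\nu_\varepsilon$. At $\ell$ and $r'$ she uses cells not met by $\mu_\varepsilon$. The new involution $\pi'$ agrees with $\pi$ on the values of the variables outside $Y$. So $\pi'\circ\mu_\varepsilon$ is an allowed answer, and it restores the invariant.

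\para{Duplicator's strategy} If the apex is not in $B$, she moves to it or stays there. Suppose that the apex is in $B$, so that $B$ contains at most two other corners.
\begin{itemize}
\item If $r\notin B$, she stays.
\item If $r\in B$ is the apex or $p_0$, she moves to one of $p_{-1},p_0,p_1$ that is not in $B$.
\item If $r=p_{\pm i}\in B$ with $i\ge1$, she moves to $p_{\pm(i-1)}$ provided it is not in $B$. Otherwise we call the move \emph{critical at distance $i$}. She then moves to $p_{\pm(i+1)}$, which is not in $B$, unless $i=d$.
\end{itemize}
This strategy fails only at a move that is critical at distance $d$, which she answers with $\pi\circ\mu_\varepsilon$. Since Spoiler wins, such a move occurs. It has three full corners, which is impossible for $K=3$. This proves part~(1).

\para{The cost} Let $K=4$. For $i\ge1$, the hideout can first reach distance $i+1$ only by a move that is critical at distance $i$. So the first critical moves at distances $1,\dots,d$ occur in that order. Let $B_i$ be the set of full nodes after the one at distance $i$.

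Fix $i\ge2$. Take the return runs of the moves between $B_{i-1}$ and $B_i$, last move first. They give a sequence of sets of full nodes that leads from $B_i$ to $B_{i-1}$. Each step adds at most one node, which is the entry or an out-neighbour of a full node.

The set $B_{i-1}$ contains a corner $p$ with index $\pm(i-2)$. The set $B_i$ contains the apex and two corners with indices of absolute value $i-1$ and $i$. By $(*)$, its only other possible member is the entry or a link adjacent to one of these three corners. Thus no member of $B_i$ other than the entry has a directed path to $p$. The entry is at distance $2i-3$ from $p$, so the sequence has at least $2i-3$ steps. By Lemma~\ref{game},
\[
|\beta|\ge\sum_{i=2}^d(2i-3)=(d-1)^2 .
\]
This proves part~(2). \qed

\begin{proof}[Proof of Corollary~\ref{fo}]
Take $\alpha_1$ with $m=w=n$, and suppose that a formula with $k<3n$ variables defines its semantics. Quantifying the result existentially gives a $k$-variable formula that holds of the roots in $D_0$ but not in $D_1$. In the ordinary $k$-pebble game, however, at most two nodes are ever full. The strategy above then never meets a critical move, so Duplicator wins, a contradiction.
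\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

We force Spoiler to walk along a path, so that his return runs visit the path in reverse order. The cost of such a reversal is governed by a binomial bound known from checkpointing \cite{griewank,gpr}. We prove the variant that we need.

A \emph{schedule} is a sequence $B_0,B_1,\dots$ of sets of integers in which each step adds at most one element. A step may add $i$ only if $i-1$ is present before the step, and we then say that it \emph{places} $i$. Elements may be removed freely. The schedule \emph{reverses} a finite set $M$ if there are times $t_i$, for $i\in M$, with $i\in B_{t_i}$ and with $t_j\le t_i$ whenever $j>i$.

\begin{lem}\label{reversal}
Suppose that a schedule reverses $M$, places each element of $M$ fewer than $r$ times, and never contains more than $K$ elements of the interval $[\min M,\max M]$. Then $|M|<\binom{K+r}K$.
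\end{lem}

\begin{proof}
We use induction on $K+r$. If $K=0$ or $r=0$, then $M$ is empty. Otherwise, let $M_1$ be the set of $i\in M$ such that some $B_t$ with $t\le t_i$ misses the interval $[\min M,i]$. This is an initial segment of $M$.

Suppose $M_1$ is nonempty, with maximum $i$. Between such a time $t$ and $t_i$, every element of $M_1$ is placed. So the schedule from time $t_i$ on reverses $M_1$ with parameters $K$ and $r-1$. Hence $|M_1|\le\binom{K+r-1}K-1$, and this also holds if $M_1$ is empty.

If $M\ne M_1$, let $i'=\min(M-M_1)$, and let $M_2$ consist of the elements of $M$ above $i'$. Up to time $t_{i'}$, every set meets $[\min M,i']$. So this part of the schedule reverses $M_2$ with parameters $K-1$ and $r$, and $|M_2|\le\binom{K+r-1}{K-1}-1$. Adding the two bounds, and one for $i'$, gives the claim.
\end{proof}

\para{The expression} With $\bar x=(x_1,\dots,x_n)$, put
\[
\alpha_0=T(\bar x;\bar x),\qquad\alpha_{i+1}=Z(;\bar x)-E(\bar x;\bar x)\comp\alpha_i .
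\]
Then $|\alpha_d|=2d+1$. Let $\beta$ be a rewriting of $\alpha_d$ with $k<(K+1)n$ variables.

\para{The instance} There are \emph{layers} $0,\dots,d$, each consisting of $n$ cells. Each cell has $\Lambda$ black and $\Lambda$ white values, none of them a constant of $\beta$. An \emph{$i$-tuple} takes its $j$th component from cell $j$ of layer $i$. A \emph{candidate} is a pair of an $i$-tuple and an $(i+1)$-tuple. A tuple or a candidate is black if all its values are black.

Let $o$ be a value outside the cells and $\bar o=(o,\dots,o)$. Put $Z=\{\bar o\}$, and let $T$ pair each black $d$-tuple with $\bar o$. Let $E$ be a set of non-black candidates with the following \emph{extension property}.

\begin{quote}
Let $A$ be a set of at most $k+2n$ values, and let $\ast$ be a placeholder with a given cell and colour. Let $P$ be any set of non-black candidates made up of $\ast$ and values from $A$, each containing $\ast$. Then some $z\notin A$ of that cell and colour can be substituted for $\ast$ so that $P$ becomes exactly the set of members of $E$ that contain $z$ and otherwise consist of values from $A$.
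\end{quote}

To obtain such an $E$, include each non-black candidate independently with probability $1/2$. For a fixed requirement, the possible values $z$ succeed independently, each with a probability bounded below in terms of $k$ and $n$. It suffices to consider sets $A$ inside the cells, so the number of requirements is polynomial in $\Lambda$. A union bound finishes the argument for large $\Lambda$.

In a layer below $d$, a black tuple has no black $E$-successor. By the extension property, every other tuple has one. By induction, $\alpha_i$ therefore leads from a $(d-i)$-tuple to $\bar o$ if the tuple is black, and has no result otherwise.

We play with this instance on both sides. Let $\iota_0$ map $\bar x$ to a black $0$-tuple, and let $\iota_1$ map it to a tuple of white values of layer $0$. Both map all other variables to $o$. Lemma~\ref{game} applies.

\para{Duplicator's strategy} She keeps the correspondence $\nu_0(x)\leftrightarrow\nu_1(x)$ a bijection that preserves cells, fixes the values outside the cells, and preserves $E$ in both directions. A value is \emph{mismatched} if its partner has the other colour. Spoiler can win only with a $T$-atom, and thus only if there is a mismatch in layer $d$.

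In a move, Duplicator keeps the partners of the values of the variables outside $Y$. She treats Spoiler's remaining cell values one at a time, using the extension property. She gives each a partner of the same colour, unless this would require a black member of $E$. In that case Spoiler's value is black, and she gives it a white partner, which is always possible.

Call a layer \emph{full} if each of its cells is met. Suppose that a move creates a mismatch in layer $i$. Then the new value belongs to a member of $E$ that is held by Spoiler's valuation and whose other values all have black partners. In particular, layer $i$ is full. That member of $E$ is not black, so it contains a white value with a black partner. New white values receive white partners, so this mismatch existed before the move. It lies in a layer numbered at least $i-1$.

\para{The cost} Initially all mismatches are in layer $0$, and eventually there is one in layer $d$. For $1\le i\le d$, consider the first position with a mismatch in layer $i$ or higher. By the previous paragraph, this mismatch is in layer $i$, that layer is full, and these positions occur in order of increasing $i$.

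Now take all return runs, last move first, and record the sets of full layers. A layer can become full only by an access to $E$ from the preceding layer. So we obtain a schedule with at most $|\beta|$ steps that reverses $\{1,\dots,d\}$. Its sets have at most $K$ elements, because a full layer takes $n$ variables.

At most $|\beta|/r\le d/2$ layers are placed $r$ or more times. Applying Lemma~\ref{reversal} to the other layers among $1,\dots,d$ gives $\binom{K+r}K>d/2$. \qed

\section{Related Work}\label{secrel}

The closest work is the rewriting theorem of Aamer and Van den Bussche \cite{av}, as revised in \cite{flif}. We use its notion of rewriting unchanged. We know of no earlier bound on the number of variables that is independent of the size of the expression. The earlier procedure does have one advantage: it introduces neither constants nor differences. Ours introduces differences and one constant, although any input variable can stand in for that constant.

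The formula $\Phi$ in Table~\ref{tabcomp} is the classical three-variable translation of the calculus of relations \cite{tg}, applied to blocks as in \cite{lif,flif}. Restricting quantifiers to values that can be reached from the inputs is a standard device for limited access patterns \cite{blct}. What we add is the use of such a range to restore an overwritten variable, which turns a bounded-variable formula into an io-disjoint test.

Saving space by recomputing from checkpoints is well studied, for linear recursion \cite{ss} and for reverse automatic differentiation \cite{griewank,gpr}. The shape of our trade-off and the binomial bound of Lemma~\ref{reversal} come from there. The decomposition by ranks in Section~\ref{method2} is borrowed from tree contraction \cite{gmt}. Those lower bounds concern the execution of a given program. Lemma~\ref{game} is what lets us apply them to \emph{all} io-disjoint expressions with a given semantics.

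Our instances also build on known techniques. The first family uses the construction of \cite{cfi} and its analysis as a pursuit game \cite{dr}. Splitting a label into $w$ summands is the XOR substitution used for variable lower bounds by Berkholz and Nordstr\"om \cite{bn}. Pebble games with adjacency restrictions have been separated by similar constructions in the study of graph neural networks \cite{zhang}. The second family uses extension axioms \cite{fagin}.

Finally, the succinctness of bounded-variable logics has been studied with formula-size games \cite{ai,gs}. Exponential lower bounds are known for compiling existential-positive queries into bounded-variable fragments \cite{bc}, and for translating three-variable logic into the calculus of relations \cite{un}. These results concern other languages, and in our setting the overhead is only polynomial.

\section{Conclusion}\label{secconcl}

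Io-disjointness costs exactly a factor five in the number of variables, in the worst case. At that number of variables it costs exactly a quadratic increase in size. Additional variables lower the exponent towards one, but a bounded number of them never gives linear size.

Two questions remain open. For $K\ge6$, Corollary~\ref{tradeoff} places the exponent between $1+1/K$ and roughly $1+3/K$, and we do not know its exact value. Also, our lower bounds use relations of arity $2w$. For $w=1$ these are binary, but over a fixed schema and for large $w$, fewer than $m+4w$ variables may suffice.

\end{document}
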